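\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand\CA{{\mathscr A}}
\newcommand\CB{{\mathscr B}}
\newcommand\CE{{\mathcal E}}
\newcommand\CS{{\mathcal S}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBH{{\mathbb H}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\BBR{{\mathbb R}}
\newcommand\Abar{\bar A}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\res{res}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\sgn{sgn}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

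\begin{document}

\title{Split flags and the invariant cohomology of quaternionic reflection arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\leq \mathrm{GL}_n(\BBH)$ be a finite group and let $\CA$ be a $G$-stable set of reflecting hyperplanes of $G$, with complement $M(\CA)$. For a reflection group with its full arrangement, Giordani, R\"ohrle, and Schmitt computed the graded dimension of $H^*(M(\CA);\BBQ)^G$ case by case. We describe this space for all pairs $(\CA,G)$ without any classification, and obtain a uniform formula for its Poincar\'e polynomial. Using the classification, we then determine it as an algebra for every irreducible pair, which includes all irreducible quaternionic reflection cosets. Its top degree has dimension at most $1$, $2$, or $4$ for real, complex, or quaternionic groups, and these bounds are sharp. Finally, we determine the semi-invariants.
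\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The complement of a reflection arrangement has large Betti numbers, yet very little of its cohomology is invariant under the group. Brieskorn \cite{Bri73} found this for Coxeter groups, where Felder and Veselov \cite{FV05} later related the invariants to special involutions. Douglass, Pfeiffer, and R\"ohrle \cite{DPR} treated complex reflection groups and cosets, refining work of Lehrer, Callegaro, and Marin. Their proofs go through the classification, and they ask for a conceptual explanation and for a substitute for special involutions. Giordani, R\"ohrle, and Schmitt \cite{GRS} computed the dimensions for quaternionic reflection groups, by induction for the imprimitive groups and by machine for the seven primitive groups of rank at least three. The purpose of this paper is to give a uniform description of the invariants, to drop the hypothesis that the group is generated by reflections, and to pass from dimensions to the algebra structure.

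Let $V$ be a right vector space of dimension $n$ over the quaternions $\BBH$. A \emph{mirror pair} $(\CA,G)$ consists of a finite group $G\leq\mathrm{GL}(V)$ and a $G$-stable set $\CA$ of fixed hyperplanes of reflections in $G$. Real and complex groups are included by extension of scalars. The rational cohomology of the complement $M(\CA)$ lives in degrees divisible by $3$, so we put
\[
P(\CA,G;t):=\sum_{k\geq0}\dim H^{3k}(M(\CA);\BBQ)^G\,t^k .
\]
This is the polynomial of \cite{GRS} evaluated at $t^{1/3}$.

Our first main result, Theorem \ref{thm:split}, needs no classification. A cohomology class is determined by its iterated residues along flags of intersections. We show that for an invariant class these vanish unless the flag is \emph{split}, which means that each member is a reflecting hyperplane in the preceding one for the stabilizer of the flag. If every $H\in\CA$ is fixed by a reflection of order two, then only flags given by pairwise orthogonal hyperplanes survive. This yields a formula for $P(\CA,G;t)$ for every mirror pair, see Corollary \ref{cor:formula}. For the full arrangement of a reflection group with the property just mentioned, it reads
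\begin{equation}\label{eq:inv}
P(\CA,G;t)=\sum_{[\sigma_1,\dots,\sigma_m]}(-1)^m(-t)^{\rk(1-\sigma_1)+\dots+\rk(1-\sigma_m)},
\end{equation}
where the sum is over the conjugacy classes of tuples, of any length $m\geq0$, of involutions in $G$ with pairwise orthogonal $(-1)$-eigenspaces.

In dimension two, $P(\CA,G;t)=1+at+(a-1)t^2$, where $a$ is the number of orbits on $\CA$, see \cite[Prop.~3.8]{GRS}. In Section \ref{sec:two} we prove, again without the classification, that $a\leq5$. All five values occur for reflection groups. In particular $1+4t+3t^2$ occurs, so the family singled out in \cite{GRS} is not the only new type. The orbits of the individual rank two groups have been tabulated by Waldron \cite{Wal25,Wal26}.

Our second main result, Theorem \ref{thm:main}, determines the algebra $H^*(M(\CA);\BBQ)^G$ for every irreducible mirror pair. It depends only on $n$, $a$, and the dimension $c$ of its top degree. For $n\geq3$ we have $a\leq2$ and
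\[
P(\CA,G;t)=(1+t)\bigl(1+(a-1)(t+\dots+t^{n-2})+c\,t^{n-1}\bigr),\qquad c\leq4 .
\]
We compute $c$ and list the triples $(n,a,c)$ that occur. In each even dimension $n\geq4$ there are eight, of which five arise from the full arrangement of a reflection group. The imprimitive and primitive groups are handled in Sections \ref{sec:imprim} and \ref{sec:prim}, and the semi-invariants in Corollary \ref{cor:semi}. For $n\geq3$ this theorem does use the classification, and we do not have a proof that avoids it.

Some ingredients have precedents. The recursion through Brieskorn's Lemma and the Euler characteristic is that of \cite{DPR,GRS}. The algebra in Lemma \ref{lem:ring} is, in another guise, the one presented by Karn \cite{Kar26}, and the cohomology rings of the exceptional Artin groups are due to Landi \cite{Lan00}. For Coxeter groups, the reflections that a normalizer induces on a mirror go back to Howlett \cite{How80}, and the reduction to orthogonal roots resembles Serre's splitting principle for cohomological invariants, see \cite{GH}.

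\section{Preliminaries}

\subsection{Mirror pairs}
We fix a positive definite hermitian form on $V$, and all groups consist of isometries. For a subspace $X$, let $G_X$ be its pointwise and $N_G(X)$ its setwise stabilizer in $G$. A hyperplane $H$ is a \emph{mirror} of $G$ if $G_H\neq1$. The line $H^\perp$ is its \emph{root}, and hyperplanes are called orthogonal if their roots are. For finite $G$, the group $G_H$ embeds in $\BBH^\times$. So it is cyclic if its order is odd, and otherwise it contains the reflection $s_H$ that acts as $-1$ on $H^\perp$. We write $\CA(G)$ for the set of all mirrors.

\begin{defn}
A \emph{mirror pair} $(\CA,G)$ is a finite group $G$ with a $G$-stable subset $\CA\subseteq\CA(G)$. It is \emph{involutive} if $s_H\in G$ for all $H\in\CA$. It is \emph{irreducible} if the reflection group $\langle G_H\mid H\in\CA\rangle$, which is normal in $G$, acts irreducibly on $V$. It is \emph{complex}, or \emph{real}, if $G$ comes from a subgroup of $U(n)$, or $O(n)$, by extension of scalars.
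\end{defn}

\subsection{Cohomology of the complement}
Let $\CA\neq\emptyset$ be a hyperplane arrangement in $V$. Its \emph{flats} are the intersections of its members, ranked by codimension. Let $A=A(\CA)$ be the rational Orlik--Solomon algebra, with generators $e_H$ of degree one. There is an equivariant isomorphism of algebras $A\cong H^*(M(\CA);\BBQ)$ that multiplies degrees by $3$, see \cite[Prop.~2.8]{GRS} or \cite[\S2]{GG}. From now on we use the grading of $A$. The facts recalled below depend only on the geometric lattice of flats, so they hold over $\BBH$; see \cite{OS80}, \cite[Ch.~3]{OT92}, and \cite[\S7.10]{Bjo92}.

For a flat $X$ put $\CA_X=\{H\in\CA\mid H\supseteq X\}$ and $A_X=A^{\rk X}(\CA_X)$. Brieskorn's Lemma states that $A=\bigoplus_XA_X$. Sending $e_H$ to zero for $H\notin\CA_X$ defines a homomorphism of algebras $A\to A(\CA_X)$, which we call restriction.

Let $\partial$ be the derivation with $\partial e_H=1$, and put $\Abar=\ker\partial$ and $\theta=|\CA|^{-1}\sum_He_H$. From $\partial(\theta\omega)+\theta\,\partial\omega=\omega$ we obtain an equivariant isomorphism of algebras
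\begin{equation}\label{eq:tensor}
A\cong\Lambda[\theta]\otimes\Abar,\qquad\text{where }\Abar^k=\partial A^{k+1}=0\text{ for }k\geq n .
\end{equation}
In particular, for any finite group of symmetries, the multiplicities of a linear character in the spaces $A^k\otimes\BBC$ have alternating sum zero. We call this the \emph{Euler relation}.

\subsection{Residues and flags}
For $H\in\CA$, let $\CA^H$ be the arrangement induced on $H$. There is an exact sequence
\[
0\longrightarrow A(\CA\setminus\{H\})\longrightarrow A(\CA)\xrightarrow{\ \res_H\ }A(\CA^H)\longrightarrow0
\]
with $\res_H(e_He_{H_2}\cdots e_{H_k})=e_{H\cap H_2}\cdots e_{H\cap H_k}$. A \emph{$k$-flag} is a chain of flats $F=(X_1\supset\dots\supset X_k)$ with $\rk X_i=i$, and we put $X_0=V$. For $\omega\in A^k$ let
\[
\omega(F):=\res_{X_k}\cdots\res_{X_1}\omega\in\BBQ .
\]
Thus $e_{H_1}\cdots e_{H_k}$ takes the value $\sgn\pi$ on the flag with members $H_{\pi(1)}\cap\dots\cap H_{\pi(i)}$, for $\pi\in S_k$, and vanishes on all other flags. This identifies $A^k$ equivariantly with the space of functions on $k$-flags that satisfy
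\begin{equation}\label{eq:rel}
\sum_{X_{i-1}\supset Y\supset X_{i+1}}\omega(X_1,\dots,X_{i-1},Y,X_{i+1},\dots,X_k)=0\qquad(0<i<k)
\end{equation}
for every $k$-flag, where $Y$ runs over flats of rank $i$. This is the isomorphism of $A_X$ with the top homology of the interval $(V,X)$ from \cite[\S4]{OS80}; see also \cite[\S2]{SV91}.

\begin{lemma}\label{lem:sub}
Let $\CB\subseteq\CA$ and $k\geq1$. If $\omega\in A^k$ vanishes on all flags with $X_1\notin\CB$, then $\omega\in A(\CB)$. As a function on the flags of $\CA$, it is then the extension by zero of the corresponding function on the flags of $\CB$.
\end{lemma}
\begin{proof}
The second claim holds for every element of $A(\CB)$, by the formula for monomials. For $H\notin\CB$ we have $\res_H\omega=0$, so $\omega\in A(\CA\setminus\{H\})$. Now delete the members of $\CA\setminus\CB$ one at a time.
\end{proof}

\section{Groups of rank two}\label{sec:two}

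In this section $V=\BBH^2$ and $G$ is finite. The isometry group of $V$ acts by conjugation on the $5$-dimensional euclidean space $\CE$ of traceless hermitian matrices, with kernel $\{\pm1\}$. The map $H\mapsto p_H:=s_H$ is an equivariant bijection from the lines in $V$ to the unit sphere of $\CE$, and $p_{H^\perp}=-p_H$. If $H$ is a mirror of $G$, we call $p_H$ a \emph{pole}.

In a suitable orthonormal basis, a reflection with mirror $H$ is $\diag(1,\xi)$. It fixes $p_H$ and acts on $p_H^\perp\cong\BBH$ as right multiplication by $\bar\xi$. So it turns all vectors of $p_H^\perp$ through the same non-zero angle. Its fixed space in $\CE$ is $\BBR p_H$, and it stabilizes no line of $V$ other than $H$ and $H^\perp$. For $\xi=-1$ it acts as $-r_{p_H}$, where $r_p$ denotes the euclidean reflection with root $p$.

\begin{lemma}\label{lem:frob}
If a mirror $H$ satisfies $N_G(H)=G_H$, then $G$ is transitive on its mirrors.
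\end{lemma}
\begin{proof}
Suppose that $H'$ is a mirror outside the orbit of $H$. Distinct lines have pointwise stabilizers that meet trivially. Hence $G_{H'}$ does not stabilize $H$, so $H'\neq H^\perp$, and every non-trivial element of $G_H$ moves $H'$. Moreover, $G$ is a Frobenius group with complement $G_H$. Its Frobenius kernel $N$ contains all conjugates of $G_{H'}$, so $V^N=0$.

The real part of the trace sums to $|S|\dim_\BBH V^S$ over any subgroup $S$. As $G$ is the disjoint union of $N$ and $|N|$ conjugates of $G_H\setminus\{1\}$, we get $0=|N|(|G_H|-2)$. So $G_H=\{1,s_H\}$. A fixed-point-free automorphism of order two is inversion, so $s_H$ inverts $N$. It therefore normalizes $G_{H'}$ and stabilizes $H'$, a contradiction.
\end{proof}

\begin{prop}\label{prop:five}
The group $G$ has at most five orbits of mirrors. It has at most three if it is complex, and at most two if it is real.
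\end{prop}
\begin{proof}
A finite subgroup of $SO(3)$ has at most three orbits of points with non-trivial stabilizer on the sphere, and a finite subgroup of $O(2)$ has at most two on the circle. Applied to the projective line, this settles the complex and real cases.

Call a pole $p_H$ even or odd according to the parity of $|G_H|$. The even poles and their negatives form a root system $\Phi$. A subsystem of rank $r$ meets at most $\max(2,r)$ orbits of $G$. For $r\leq2$ this follows from the statement on $O(2)$. For $r\geq3$, each root $p$ is orthogonal to some root $q$, and $-r_q$ maps $p$ to $-p$. So there are no more orbits than conjugacy classes of reflections in a Coxeter group of rank $r$.

Suppose first that $\CE=\CE_1\oplus\CE_2$ is a $G$-stable orthogonal decomposition with $\dim\CE_1\in\{1,2\}$. Each pole lies in one of the summands. Let $\dim\CE_1=2$. The poles in $\CE_1$ form at most two orbits. A reflection with pole in $\CE_2$ rotates $\CE_1$, so it acts on $\CE_2$ as a non-trivial rotation. Such poles thus form at most three orbits. Now let $\dim\CE_1=1$. If no pole lies in $\CE_2$, there are at most two poles. A reflection with pole in $\CE_2$ acts as $-1$ on $\CE_1$. So the poles in $\CE_2$ are even and form at most four orbits, and if there is one, the two unit vectors of $\CE_1$ are conjugate.

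Suppose next that $\CE$ is irreducible. Let $p=p_H$ be an odd pole and $m=|G_H|$. The orbit of $p$ spans $\CE$, so a point $q\neq p$ of this orbit nearest to $p$ has a non-zero component $v$ in $p^\perp$. Some element of $G_H$ moves $q$ by $2\sin(\pi/m)|v|$. For $m\geq7$ this is less than $|v|\leq|q-p|$, which is impossible. Hence $m\in\{3,5\}$. A Sylow $m$-subgroup of $G$ has odd order, so it fixes a unit vector $p'$ in the odd-dimensional space $\CE$. Then $p$ is conjugate to $p'$ or $-p'$. So each of the two values of $m$ accounts for at most two orbits, and we are done if $\Phi=\emptyset$.

Otherwise $\Phi$ spans $\CE$, and $G$ permutes its components transitively. So $\Phi$ has type $A_1^5$, $A_5$, $B_5$, or $D_5$, and consists of at most two orbits. Moreover, $G$ preserves a lattice in $\CE$. This excludes $m=5$, since $1+4\cos(2\pi/5)$ is irrational. Again there are at most four orbits.
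\end{proof}

\begin{example}\label{ex:four}
The groups $A_2$, $B_2$, $G(4,2,2)$, and $G_2(Q_8,\{\pm1\})$ have $1$, $2$, $3$, and $5$ orbits of mirrors; for the last one see \cite[Lem.~5.3]{GRS}. To obtain four, take a root system $\Phi\subset\CE$ of unit vectors of type $A_1\times A_1\times B_3$, with Coxeter group $C$. The matrices in $\Phi$ generate an irreducible reflection group $G$. Since $-1\in C$, its image is $C\cap SO(\CE)$, so $|G|=192$. Every pole lies in one of the three summands of $\CE$. A reflection with pole $q$ in the third acts as $-1$ on the first. It therefore acts as $-r_q$, which forces $q\in\Phi$. Hence $\Phi$ is the set of all poles, and there are four orbits.
\end{example}

\section{Invariants and split flags}

Let $(\CA,G)$ be a mirror pair in any dimension.

\begin{defn}
A $k$-flag is \emph{split} if for each $1\leq i\leq k$ some element of $G$ stabilizes $X_0,\dots,X_{i-1}$ and acts on $X_{i-1}$ as a reflection with mirror $X_i$. A \emph{frame} is a set of pairwise orthogonal members of $\CA$, and it is \emph{complete} if it has $n$ members. An ordered frame $(H_1,\dots,H_k)$ is identified with the flag $X_i=H_1\cap\dots\cap H_i$, from which it can be recovered.
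\end{defn}

\begin{theorem}\label{thm:split}
Let $(\CA,G)$ be a mirror pair and $k\geq0$.
\begin{enumerate}[(1)]
\item Every $\omega\in(A^k)^G$ vanishes on all flags that are not split. Hence $H^{3k}(M(\CA);\BBQ)^G$ is isomorphic to the space of functions on the $G$-orbits of split $k$-flags that satisfy the equations \eqref{eq:rel}, with the non-split terms omitted.
\item Each of these equations involves at most five orbits. It involves at most three if $G$ is complex, and at most two if $G$ is real.
\item If the pair is involutive, then (1) holds with ordered frames in place of split flags.
\end{enumerate}
\end{theorem}
\begin{proof}
We prove (1) and (3) together by induction on $k$. The case $k\leq1$ is trivial, so let $k\geq2$. Fix $H\in\CA$, and let $N$ be the group induced on $H$ by $N_G(H)$. For (1), let $\CB$ be the set of members of $\CA^H$ that are mirrors of $N$. For (3), let $\CB=\{H\cap H'\mid H'\in\CA\text{ is orthogonal to }H\}$. In both cases $(\CB,N)$ is a mirror pair in $H$, and in the second case it is involutive.

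We claim that $G_X$ is transitive on $\CA_X$ for every $X\in\CA^H\setminus\CB$. The group $G_X$ acts faithfully on the plane $X^\perp$, and the members of $\CA_X$ give mirrors of this action. In case (1), an element of $G_X$ that stabilizes $H$ must fix $H$ pointwise, as $X\notin\CB$. So the claim follows from Lemma \ref{lem:frob}. In case (3), let $H'\in\CA_X\setminus\{H\}$. The roots of $H$ and $H'$ are spanned by vectors with real inner product. So $\langle s_H,s_{H'}\rangle$ acts on $X^\perp$ as a real dihedral group, of order $2m$ say. Its mirrors are conjugate to $H$ or $H'$, so they belong to $\CA_X$. If $m$ were even, one of them would be orthogonal to $H$, giving $X\in\CB$. So $m$ is odd, and $H'$ is conjugate to $H$ in $G_X$. This proves the claim.

The group $G_X$ fixes every flat contained in $X$. By the claim, the terms of
\[
\sum_{H'\in\CA_X}\omega(H',X,X_3,\dots,X_k)=0
\]
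are all equal, so each of them is zero. Lemma \ref{lem:sub}, applied to $\CA^H$, gives $\res_H\omega\in A(\CB)^N$. By induction, $\omega(H,X_2,\dots,X_k)\neq0$ only if $(X_2,\dots,X_k)$ is a split flag, respectively an ordered frame, of $(\CB,N)$. Then $(H,X_2,\dots,X_k)$ is a split flag, respectively an ordered frame, of $(\CA,G)$. Conversely, an invariant solution of the truncated equations, extended by zero, solves \eqref{eq:rel} and so is an invariant class.

For (2), consider the group of elements of $G$ that stabilize $X_0,\dots,X_{i-1}$ and fix $X_{i+1}$ pointwise. It permutes the terms of \eqref{eq:rel}. If the term indexed by $Y$ is split, then $Y/X_{i+1}$ is a mirror for the action of this group on the plane $X_{i-1}/X_{i+1}$. Now apply Proposition \ref{prop:five}.
\end{proof}

\begin{corollary}\label{cor:formula}
Let $\CS$ be a $G$-stable set of flats that contains $V$ and the last member of every split flag. For an involutive pair, it suffices that $\CS$ contains the intersection of every frame. Then
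\[
P(\CA,G;t)=\sum(-1)^m(-t)^{\rk Y_m},
\]
summed over the $G$-orbits of chains $V=Y_0\supsetneq Y_1\supsetneq\dots\supsetneq Y_m$ in $\CS$, with $m\geq0$. In particular, \eqref{eq:inv} holds if $G$ is a reflection group and $(\CA(G),G)$ is involutive.
\end{corollary}
\begin{proof}
For a flat $X$ and a group $G_X\leq\Gamma\leq N_G(X)$, put $f(X,\Gamma)=(-1)^{\rk X}\dim A_X^\Gamma$. Theorem \ref{thm:split}, applied to $(\CA_X,G_X)$, shows that $f(X,\Gamma)=0$ for $X\notin\CS$. For $X\neq V$, Brieskorn's Lemma and the Euler relation for $\CA_X$ give
\[
f(X,\Gamma)=-\sum_Yf(Y,N_\Gamma(Y)),
\]
where $Y$ runs over representatives of the $\Gamma$-orbits of flats $Y\supsetneq X$. Since $G_Y\leq G_X\leq\Gamma$, only the flats $Y\in\CS$ contribute. By induction, for $X\in\CS$ the number $f(X,\Gamma)$ is the sum of $(-1)^m$ over the $\Gamma$-orbits of chains in $\CS$ from $V$ to $X$. Take $\Gamma=N_G(X)$ and sum over the orbits of $X$.

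In a reflection group, the fixed space of every element is a flat, by \cite{BST23}; see \cite[Thm.~3.2]{GRS}. So in the involutive case we may take for $\CS$ the set of fixed spaces of the elements $\tau\in G$ with $\tau^2=1$. Such an element is determined by its fixed space. A chain given by $1=\tau_0,\tau_1,\dots,\tau_m$ corresponds to the tuple with entries $\sigma_i=\tau_{i-1}\tau_i$.
\end{proof}

Under a further hypothesis we obtain an explicit basis. Call a frame \emph{even} if its stabilizer in $G$ induces only even permutations on it.

\begin{corollary}\label{cor:even}
Suppose that $(\CA,G)$ is involutive and that every product $s_Hs_{H'}$ with $H,H'\in\CA$ has order two or odd order. Then the classes $\sum_{g\in G}g(e_{H_1}\cdots e_{H_k})$, for representatives $\{H_1,\dots,H_k\}$ of the orbits of even frames, form a basis of $A^G$.
\end{corollary}
\begin{proof}
Let $H,H'\in\CA$ be orthogonal. If a third member $H''$ contained $H\cap H'$, then $s_Hs_{H''}$ would have odd order $m>1$. Since $s_{H'}=-s_H$ on $(H\cap H')^\perp$, the product $s_{H'}s_{H''}$ would have order $2m$, which is excluded. So the equations in Theorem \ref{thm:split}(3) say precisely that $\omega$ is an alternating function of ordered frames. The stated classes form a basis of the invariant alternating functions.
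\end{proof}

\section{Invariants of the imprimitive groups}\label{sec:imprim}

Let $K\neq1$ be a finite subgroup of $\BBH^\times$ and $n\geq2$. For $[K,K]\leq J\leq K$, let $G_n(K,J)$ be the group of monomial matrices whose non-zero entries lie in $K$ and have product in $J$. Put $G'=G_n(K,[K,K])$ and $\widetilde G=G_n(K,K)=K\wr S_n$. Let $\CA^0_n(K)$ consist of the hyperplanes $\ker(x_i-kx_j)$ with $i\neq j$ and $k\in K$, and write $e_{ij}^k$ for the corresponding generators. Adding the hyperplanes $\ker x_i$, with generators $z_i$, gives $\CA_n(K)$.

Let $\widehat G$ be the group of all monomial isometries that preserve $\CA_n^0(K)$. A matrix $\diag(u_1,\dots,u_n)$ lies in $\widehat G$ if and only if $u_iKu_j^{-1}=K$ for all $i\neq j$. So $\widehat G$ is generated by $\widetilde G$ and the scalar matrices $uI$, where $u$ is a unit quaternion normalizing $K$.

We regard $\psi\in\Hom(K,\BBC^\times)$ as a character of $\widetilde G$ by evaluating it on the product of the non-zero entries. These are the characters of the abelian group $\widetilde G/G'$.

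\begin{lemma}\label{lem:mult}
The graded multiplicity of $\psi$ in $A\otimes\BBC$ is as follows. For $\psi=1$ it is $1+t$ for $\CA^0_n(K)$ and $(1+t)(1+t+\dots+t^{n-1})$ for $\CA_n(K)$. For $\psi\neq1$ and either arrangement, it is $t^{n-1}+t^n$ if $\psi^2=1$ and $n$ is even, and zero otherwise.
\end{lemma}
\begin{proof}
Fix $\psi$ and one of the two families. Let $b_m$ be the multiplicity of $\psi$ in degree $m$ for the member of the family in $\BBH^m$. Then $b_0=1$. We have $b_1=1$ for $\CA_1(K)$ and $\psi=1$, and $b_1=0$ otherwise.

The $\widetilde G$-orbits of flats are represented by the flats $X$ on which $m$ coordinates vanish, while the others are constant on the blocks of a partition of type $\lambda\vdash n-m$. For $\CA^0_n(K)$ the value $m=1$ is absent, in agreement with $b_1=0$. The space $A_X$ is the tensor product of the top degrees for the arrangement in $\BBH^m$ and for the braid arrangements of the blocks. Its stabilizer is generated by $K\wr S_m$, the permutations of each block, the scalars from $K$ on each block, and the interchanges of blocks of equal size.

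A block of size $j\geq3$ has no $S_j$-invariants in top degree, by Theorem \ref{thm:split}(3), since its frames have at most $j/2<j-1$ members. Interchanging two blocks of size two acts as $-1$. A scalar $k$ on a block of size $j$ acts trivially on $A_X$, while $\psi$ takes the value $\psi(k)^j$ on it. So the orbit of $X$ contributes only if $\lambda$ is $(1^{n-m})$ or $(2,1^{n-m-2})$ and $\psi^j=1$ for all parts $j$ of $\lambda$. In that case it contributes $b_m$.

For $\psi=1$, the multiplicity in degree $0<k<n$ is thus $b_k+b_{k-1}$, and the Euler relation gives $b_n=b_{n-1}$. For $\psi\neq1$, the only contribution below degree $n$ is $b_{n-2}$, in degree $n-1$, and it requires $\psi^2=1$. The Euler relation gives $b_n=b_{n-2}$ if $\psi^2=1$, and $b_n=0$ otherwise.
\end{proof}

Define
\[
T_n:=\bigl(\Lambda[x]\otimes\BBQ[y]\bigr)/(\text{elements of degree}\geq n),\qquad\deg x=1,\quad\deg y=2 .
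\]
This algebra has dimension one in each of the degrees $0,\dots,n-1$. Put $w_{ij}=|K|^{-1}\sum_{k\in K}e_{ij}^k$.

\begin{lemma}\label{lem:ring}
For $\CA_n(K)$ we have $\Abar^{\widetilde G}\cong T_n$, and $\widehat G$ acts trivially on this algebra.
\end{lemma}
\begin{proof}
The elements
\[
z=\sum_iz_i,\quad Y=\sum_{i<j}(z_i+z_j)w_{ij},\quad x=\partial Y=2\sum_{i<j}w_{ij}-(n-1)z,\quad y=Y-\tfrac1nzx
\]
are fixed by $\widehat G$, and $x,y\in\Abar$. Put $\tau_{2m}=Y^m$ and $\tau_{2m+1}=zY^m$. Then
\[
\partial\tau_{2m}=mxY^{m-1}=mxy^{m-1},\qquad\partial\tau_{2m+1}=nY^m-mzxY^{m-1}=ny^m .
\]
By Lemma \ref{lem:mult} it suffices to show that $\partial\tau_k\neq0$ for $1\leq k\leq n$. We use induction on $k$, for all $n\geq k$ at once, starting from $\partial\tau_1=n$.

Restrict to the flat $x_1=\dots=x_{k-1}=0$, and use primes for the elements defined by $\CA_{k-1}(K)$. Then $z\mapsto z'$, $Y\mapsto Y'$, and $x\mapsto x'-(n-k+1)z'$. So $\partial\tau_k$ restricts to $\partial\tau'_k-m(n-k+1)\tau'_{k-1}$ if $k=2m$, and to $\partial\tau'_k+(n-k+1)\tau'_{k-1}$ if $k$ is odd. Here $\tau'_k=0$ for reasons of degree, and $\tau'_{k-1}\neq0$ by induction.
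\end{proof}

Let $K^2$ be the subgroup generated by the squares. Every finite subgroup of $\BBH^\times$ is generated by two elements, so $|K/K^2|\leq4$. For even $n$, the group $\widehat G$ acts on the set $K/K^2$: an element of $\widetilde G$ translates by the product of its non-zero entries, and $uI$ conjugates by $u$. Let $D$ be the module of rational functions on $K/K^2$ with sum zero. For odd $n$, put $D=0$. If $B$ is a graded algebra, then $B\oplus D[n-1]$ denotes $B$ with $D$ adjoined in degree $n-1$, where $D$ annihilates all elements of positive degree.

\begin{theorem}\label{thm:imprim}
There are $\widehat G$-equivariant isomorphisms of algebras
\[
\Abar(\CA^0_n(K))^{G'}\cong\BBQ\oplus D[n-1],\qquad\Abar(\CA_n(K))^{G'}\cong T_n\oplus D[n-1],
\]
where $\widehat G$ acts trivially on $T_n$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:mult} and \ref{lem:ring}, and since $\Abar^k=0$ for $k\geq n$, it remains to identify the part on which $\widetilde G$ acts non-trivially. Let $n$ be even, and let $\psi$ have order two. Put
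\[
\eta_{ij}=w_{ij}\sum_{k\in K}\psi(k)e_{ij}^k=\eta_{ji},\qquad\omega_\psi=\sum_\mu\prod_{\{i,j\}\in\mu}\eta_{ij},
\]
where $\mu$ runs over the perfect matchings of $\{1,\dots,n\}$. The matrix $\diag(k_1,\dots,k_n)$ multiplies $\eta_{ij}$ by $\psi(k_ik_j)$. So $\widetilde G$ acts on $\omega_\psi$ through $\psi$. The matrix $uI$ maps $\omega_\psi$ to $\omega_{\psi'}$, where $\psi'(k)=\psi(u^{-1}ku)$.

We have $\partial\eta_{ij}=\sum_k\psi(k)e^k_{ij}$. So the component of $\partial\omega_\psi$ at the flat $x_1=x_2$, $x_3=\dots=x_n=0$ is $e_{12}^1$ times the element $\omega_\psi$ in the last $n-2$ coordinates. Hence $\partial\omega_\psi\neq0$, by induction. By Lemma \ref{lem:mult}, the elements $\partial\omega_\psi$ form a basis of the part in question. They transform under $\widehat G$ exactly as the non-trivial characters of $K/K^2$, which form a basis of $D$.
\end{proof}

\section{Invariants of the primitive groups}\label{sec:prim}

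By \cite{ST54} and \cite{Coh80}, an irreducible reflection group $W$ of rank $n\geq3$ is conjugate to some $G_n(K,J)$ with $K\neq1$, or to a group in Table \ref{tab:prim}. We include $D_4$ in the table because of its non-monomial symmetries. The graded dimensions of $\Abar^W$ for $\CA=\CA(W)$ are known from \cite{DPR} and \cite[Thm.~3.11 and Table 3]{GRS}. What we need is the algebra structure and the action of the normalizer $\widehat W$ of $W$ in the isometry group of $V$. In the second and third rows, $\widehat W$ acts on $(\Abar^{n-1})^W$ by a character $\varepsilon\colon\widehat W\to\{\pm1\}$.

\begin{table}[ht]
\caption{The algebra $\Abar^W$ and the action of $\widehat W$}\label{tab:prim}
\renewcommand{\arraystretch}{1.2}
\small
\begin{tabular}{lll}
\hline
$W$&$\Abar^W$&action\\
\hline
$S_{n+1}$, $G_{25}$, $G_{32}$, $E_6$, $W(Q)$, $W(R)$&$\BBQ$&trivial\\
$H_3$, $H_4$, $E_7$, $E_8$, $G_{29}$, $G_{31}$, $W(S_2)$, $W(S_3)$, $W(T)$&$\BBQ\oplus\BBQ[n-1]$&trivial\\
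$D_4$, $G_{24}$, $G_{27}$, $G_{33}$, $G_{34}$, $W(S_1)$, $W(U)$&$\BBQ\oplus\BBQ[n-1]$&$\varepsilon\neq1$\\
$G_{26}$&$T_3$&trivial\\
$F_4$&$T_4$&$(x,y)\mapsto\pm(x,y)$\\
\hline
\end{tabular}
\end{table}

We begin with three observations.

First, let $W$ be real. An automorphism induced by $\widehat W$ preserves the character of the real reflection representation, so it is induced by $O(n)$. The centralizer of $W$ consists of the scalar matrices, which fix every mirror. So $\widehat W$ acts on $A^W$ through the automorphism group of the Coxeter diagram.

Second, let $W$ be complex but not real. Its centralizer is $U(1)$. An element of $\widehat W$ either centralizes $U(1)$ and lies in $U(n)$, or it inverts $U(1)$ and has the form $h\mathbf j$ with $h\in U(n)$. In the latter case we call it \emph{antilinear}; it acts on the mirrors as complex conjugation followed by $h$. For $G_{24}$, $G_{27}$, $G_{33}$, and $G_{34}$ we have $\widehat W\cap U(n)=U(1)W$, by the classification of reflection cosets \cite[\S3]{BMM99}.

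Third, the planes $\{x_i=x_j=0\}^\perp$ can be recognized from the arrangement.

\begin{lemma}\label{lem:monomial}
Let $n\geq3$. Every isometry preserving $\CA_n(K)$ is monomial. The same holds for $\CA_n^0(K)$ if $|K|\geq4$.
\end{lemma}
\begin{proof}
The flats of rank two that lie in at least four hyperplanes are exactly the flats $x_i=x_j=0$. Their orthogonal complements are the coordinate planes, and the non-zero intersections of two of these are the coordinate axes.
\end{proof}

\begin{prop}\label{prop:prim}
The algebra $\Abar^W$ and the action of $\widehat W$ are as in Table \ref{tab:prim}. Moreover, the following hold.
\begin{enumerate}[(1)]
\item For $G_{24}$, $G_{27}$, $G_{33}$, and $G_{34}$, we have $\varepsilon(g)=-1$ if and only if $g$ is antilinear.
\item For $D_4$, $W(S_1)$, and $W(U)$, the complete frames form one orbit, and $\varepsilon(g)$ is the sign of the permutation induced on a complete frame by an element of $Wg$ stabilizing it.
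\item For $F_4$, the generators $x$ and $y$ are negated by the elements that interchange the two orbits of mirrors, and fixed by all others.
\end{enumerate}
\end{prop}
\begin{proof}
In the first three rows the algebra structure is forced by the degrees, and in the first row so is the action. The groups in the second and third rows contain only reflections of order two, and they are transitive on their mirrors.

\emph{The second row.} The diagrams of $H_3$, $H_4$, $E_7$, and $E_8$ have no automorphisms. In the other cases, note that $(A^n)^W\neq0$. By Theorem \ref{thm:split}(3) there is a complete frame, so $-1\in W$. Hence the intersection of a frame with $n-1$ members is a root. For a root $L$ it follows that $(A^{n-1})^W\cong A_L^{N_W(L)}\subseteq A_L^{W_L}$, and $\widehat W=W\,N_{\widehat W}(L)$. For $G_{29}$, $G_{31}$, $W(S_2)$, $W(S_3)$, and $W(T)$, the group $W_L$ is
\[
B_3,\quad G(4,2,3),\quad B_3,\quad G_3(Q_8,\{\pm1\}),\quad H_3,
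\]
respectively; see \cite[App.~C]{OT92} and \cite[Table 4]{GRS}. The normalizer of $W_L$ acts trivially on $A_L^{W_L}$. For $H_3$ we have just seen this, and otherwise it follows from Lemma \ref{lem:monomial} and Theorem \ref{thm:imprim} with $n=3$.

\emph{The groups $G_{24}$ and $G_{27}$.} Here $W/Z(W)$ is $PSL_2(7)$ or $A_6$, and the reflections correspond bijectively to its involutions. The complete frames correspond to its four-groups, which form two classes. An orthogonal pair of roots spans a plane of type $B_2$, and the two orthogonal pairs in this plane belong to different classes. By Theorem \ref{thm:split}(3), the invariant of degree two takes opposite values on the two classes. So $\varepsilon(g)=-1$ if and only if $g$ interchanges them.

An antilinear $g$ exists, because the complex conjugate of $W$ is a reflection group of the same type. It induces an outer automorphism of $W/Z(W)$, since otherwise some element of $Wg$ would centralize all reflections. For $A_6$, the two classes of elements of order five are distinguished by the absolute value of the trace, so $g$ preserves them and is not induced by $S_6$. Every outer automorphism of $PSL_2(7)$, and every automorphism of $A_6$ not induced by $S_6$, interchanges the two classes of four-groups.

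\emph{The groups $D_4$, $G_{33}$, and $G_{34}$.} Corollary \ref{cor:even} applies. In the chain $G_{34}>G_{33}>D_4>A_1^3$, each group is the pointwise stabilizer of a root of the preceding one. So in each case the complete frames form one orbit, and $\varepsilon$ is the sign described in (2). Let $v_1,\dots,v_6$ be the standard basis. By \cite{CS83}, the roots of $G_{34}$ are spanned by the vectors $v_i\pm v_j$ and the permutations of $(\pm\sqrt{-3},\pm1,\pm1,\pm1,\pm1,\pm1)$ with an even number of minus signs. Complex conjugation followed by $v_1\mapsto-v_1$ preserves these roots. It induces a transposition on the frame with roots $v_1\pm v_2$, $v_3\pm v_4$, $v_5\pm v_6$, and it fixes $v_5-v_6$. This settles $G_{34}$ and $G_{33}$. For $D_4$, use $v_1\mapsto-v_1$ alone.

\emph{The groups $W(U)$ and $W(S_1)$.} We have $W(U)\cong\{\pm1\}\times PSU_5(2)$, see \cite{Coh80}. The $165$ reflections correspond to the transvections, that is, to the isotropic points of the unitary space $\mathbb F_4^5$. The product of two distinct reflections has order two if the points are perpendicular, and order three otherwise. So Corollary \ref{cor:even} applies, and the complete frames are the totally isotropic lines. These form one orbit, and the stabilizer of a line induces $PGL_2(4)=A_5$ on its five points. The group $PSU_5(2)$ has only one irreducible character of degree $10$, see \cite{Atlas}, so its field automorphism is induced by $\widehat W$. Hence the stabilizer of a line in $\widehat W$ induces $P\Gamma L_2(4)=S_5$.

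The pointwise stabilizer of a root is $W(S_1)$. It is transitive on its own roots, each of which lies in exactly one of its complete frames. So these frames form one orbit, and they are even. An element of the normalizer of $W(U)$ that induces a transposition fixing the given root shows that $\varepsilon\neq1$ for $W(S_1)$.

\emph{The group $G_{26}$.} The degrees force $\Abar^W\cong T_3$. The two orbits of mirrors have sizes $9$ and $12$, so their sums $\theta_1,\theta_2\in A^1$ are fixed by $\widehat W$. The parts of $\theta_1\theta_2$ on the flats of type $G(3,1,2)$ and of type $C_2\times C_3$ are non-zero and fixed by $\widehat W$. They span $(A^2)^W$, so the action is trivial.

\emph{The group $F_4$.} Let $\theta_1$ and $\theta_2$ be the sums of the generators for the long and the short roots. Write $\theta_1\theta_2=u+v$, where $u$ collects the non-orthogonal pairs and $v$ the orthogonal pairs. These non-zero classes are supported on flats of types $B_2$ and $A_1^2$, respectively. Each root lies in six pairs of either kind, so $\partial u=\partial v=6(\theta_2-\theta_1)$. Hence $x=\theta_1-\theta_2$ and $y=u-v$ are non-zero elements of $\Abar^W$, and the diagram automorphism negates both. As $\theta_i(u+v)=0$, we have $xy=2xu$. Restrict to a flat of type $B_3$, keeping the notation. There $\partial x=3$ and $\partial u=4\theta_2-2\theta_1$, so
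\[
\partial(xu)=3u-2\theta_1\theta_2=u-2v\neq0 .
\]
Thus $xy\neq0$ and $\Abar^W\cong T_4$.
\end{proof}

\begin{remark}
Theorem \ref{thm:split} also accounts for the machine computations in \cite[Table 3]{GRS}. For example, the even frames of $W(U)$ are the subsets of size $0$, $1$, $4$, or $5$ of a totally isotropic line. So Corollary \ref{cor:even} gives $1+t+t^4+t^5$ at once. For $W(T)$, the group $W_L=H_3$ is transitive on the roots orthogonal to $L$. So the ordered frames of size two form one orbit, and there are no invariants of degree two. Degree three has one invariant, coming from $H_3$, and the Euler relation gives $1+t+t^3+t^4$.
\end{remark}

\section{The algebra of invariants and the semi-invariants}

We can now combine the results of the preceding sections.

\begin{theorem}\label{thm:main}
Let $(\CA,G)$ be an irreducible mirror pair in dimension $n\geq2$. Let $a$ be the number of $G$-orbits on $\CA$, and put $c=\dim H^{3n}(M(\CA);\BBQ)^G$.
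\begin{enumerate}[(1)]
\item We have $c\leq4$. If $G$ is complex then $c\leq2$, and if $G$ is real then $c\leq1$. These bounds are attained for every even $n$.
\item If $n=2$ then $c=a-1$, and if $n\geq3$ then $a\leq2$. With degrees divided by $3$, there is an isomorphism of graded algebras
\[
H^*(M(\CA);\BBQ)^G\cong
\begin{cases}
\Lambda[\theta]\otimes\bigl(\BBQ\oplus\BBQ^c[n-1]\bigr)&\text{if $n=2$ or $a=1$,}\\
\Lambda[\theta]\otimes\bigl(T_n\oplus\BBQ^{c-1}[n-1]\bigr)&\text{if $n\geq3$ and $a=2$.}
\end{cases}
\]
\item Let $n\geq3$. If $\CA$ is $\CA_n(K)$ or $\CA_n^0(K)$, other than the arrangement of $D_4$, then $c=a-1$ for odd $n$. For even $n$, the number $c-a+2$ is the number of $G$-orbits on $K/K^2$. In the remaining cases $c\leq1$, and $c$ is given by Proposition \ref{prop:prim}.
\item The pairs $(a,c)$ that occur are exactly the following:
\begin{itemize}
\item for $n=2$, the pairs $(a,a-1)$ with $1\leq a\leq5$;
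\item for even $n\geq4$, the pairs with $a\in\{1,2\}$ and $a-1\leq c\leq a+2$;
\item for odd $n$, the pairs $(1,0)$ and $(2,1)$, together with $(1,1)$ if $n\in\{3,5,7\}$.
\end{itemize}
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:tensor} we have to determine $\Abar^G$, and $a-1$ and $c$ are its dimensions in degrees $1$ and $n-1$. For $n=2$, everything follows from Proposition \ref{prop:five} and Example \ref{ex:four}.

Let $n\geq3$ and $W=\langle G_H\mid H\in\CA\rangle$. Then $\Abar^G=(\Abar^W)^G$. Suppose that $W$ appears in Table \ref{tab:prim}. Then $\CA=\CA(W)$: only $G_{26}$ and $F_4$ have two orbits of mirrors, and there the reflections for one orbit generate a proper subgroup. So Proposition \ref{prop:prim} gives (2) and (3). If $G$ interchanges the two orbits of $F_4$, then $\Abar^G$ is spanned by $1$ and $xy$, so $(a,c)=(1,1)$.

Otherwise $W=G_n(K,J)\geq G'$. Its orbits of mirrors are $\CA_n^0(K)$ and, if $J\neq1$, the set of coordinate hyperplanes. By irreducibility, $\CA$ is $\CA_n^0(K)$ or $\CA_n(K)$. If Lemma \ref{lem:monomial} applies, then $G\leq\widehat G$. If it does not, then $\CA=\CA^0_n(K)$ with $|K|\leq3$. In that case $\Abar^{G'}=\BBQ$ and $c=0$, unless $|K|=2$ and $n$ is even. This leaves $W=D_n$ with $n\geq6$, whose diagram automorphism is monomial, so again $G\leq\widehat G$. Now (2) and (3) follow by taking $G$-invariants in Theorem \ref{thm:imprim}, because $\dim D^G+1$ is the number of orbits on $K/K^2$ when $n$ is even.

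The bounds in (1) follow from (3). Indeed, $|K/K^2|\leq4$, and $|K/K^2|\leq2$ for cyclic $K$. In the real case, $a=2$ means here that $W=B_n$, which is transitive on $K/K^2$. The bounds are attained by $G_n(Q_8,\{\pm1\})$, $G(4,2,n)$, and $B_n$.

Part (3) and Table \ref{tab:prim} show that no pairs other than those in (4) occur. For odd $n$, the listed pairs are realized by $S_{n+1}$ and $B_n$, and by $H_3$, $G_{33}$, and $E_7$. For even $n$, take $K=Q_8$. The finite group generated by $\widetilde G$ and the scalar matrices from the binary octahedral group induces the full symmetric group on the four points of $K/K^2$. The kernel contains $G'$, for which all members of $\CA_n(K)$ are mirrors. Let $G$ be the preimage of a subgroup with $1$, $2$, $3$, or $4$ orbits. The pairs $(\CA_n^0(K),G)$ and $(\CA_n(K),G)$ realize all eight cases.
\end{proof}

The pairs $(a,c)=(1,2)$, $(1,3)$, and $(2,3)$ do not occur in \cite{DPR} or \cite{GRS}. The last one already arises from a reflection coset: adjoin to $G_n(Q_8,\{\pm1\})$ the scalar matrix $\frac{1+\mathbf i}{\sqrt2}I$, which induces a transposition on $K/K^2$. For even $n\geq4$ this gives
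\[
P(\CA,G;t)=1+2t+\dots+2t^{n-2}+4t^{n-1}+3t^n .
\]

Finally, semi-invariants reduce to invariants of a smaller mirror pair. This is one reason for allowing $\CA\neq\CA(G)$. For complex groups, compare \cite{DPR}.

\begin{corollary}\label{cor:semi}
Let $(\CA,G)$ be a mirror pair and $\chi\neq1$ a linear character of $G$. Put $\CA_\chi=\{H\in\CA\mid G_H\leq\ker\chi\}$. Then $(\CA_\chi,\ker\chi)$ is a mirror pair, and the $\chi$-isotypic part of $A\otimes\BBC$ lies in $A(\CA_\chi)^{\ker\chi}\otimes\BBC$.

If $G$ is an irreducible reflection group of rank $n\geq3$ and $\CA=\CA(G)$, then the graded multiplicity of $\chi$ is $m(t^{n-1}+t^n)$, where $m=0$ except in the following cases.
\begin{enumerate}[(1)]
\item $G=G_n(K,J)$ with $J\neq1$, and $\chi$ is the sign of the underlying permutation. Then $m=1$.
\item $G=G_n(K,J)$ with $n$ even, and $\chi$ is the restriction of some $\psi\in\Hom(K,\{\pm1\})$. Then $m=|K/JK^2|$.
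\item $G=F_4$, and $\chi$ is trivial on exactly one class of reflections. Then $m=1$.
\end{enumerate}
\end{corollary}
\begin{proof}
The group $G_H$ fixes every flag starting with $H$. So a class that transforms by $\chi$ vanishes on all flags with $X_1\notin\CA_\chi$, and Lemma \ref{lem:sub} gives the first claim.

If $G$ is generated by reflections, then $\CA_\chi\neq\CA$. If $\CA_\chi$ is empty, then $\chi$ does not occur. So we may assume that there are two orbits and that $\CA_\chi$ is one of them. For $G_{26}$, it is the arrangement of $G_{25}$ or $G(3,3,3)$. The invariants of these groups are spanned by $1$ and $\theta$, so $\chi$ does not occur. For $F_4$, it is the arrangement of $D_4$, and $\chi$ is the character $\varepsilon$ of Proposition \ref{prop:prim}. This gives (3).

Let $G=G_n(K,J)$. If $\CA_\chi$ consists of the coordinate hyperplanes, then $\chi$ is the sign character and $A(\CA_\chi)=\Lambda(\BBQ^n)$. The sign occurs in this exterior algebra once in each of the degrees $n-1$ and $n$, which gives (1). If $\CA_\chi=\CA_n^0(K)$, then $\chi$ is trivial on $G'$, since $G'$ is generated by the reflections with these mirrors. By Lemma \ref{lem:mult}, $\chi$ occurs only for even $n$, and $m$ is the number of $\psi\in\Hom(K,\{\pm1\})$ that restrict to $\chi$. If there are any, they form a coset of $\Hom(K/J,\{\pm1\})$, which gives (2).
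\end{proof}

\end{document}
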